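# A Variational Formula for the Critical Coupling of Oscillators in a Ring with Finite-Range Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ Kuramoto oscillators in a ring, each coupled to $k$ neighbours on either side. For every fixed $k$ we express the critical coupling for stable phase locking through the natural frequencies. The formula is proved for all frequency vectors. Its error is at most a constant times the largest frequency deviation, uniformly in $N$. For $k=1$ it reduces to the leading term proposed by El-Nashar and Cerdeira. For $k\ge2$ it contains a further contribution, which lowers the threshold and diverges with $N$. This contribution is of order $N^{1/18}$ for Gaussian frequencies, where we find its limit law, and of order $N^{1/5}$ for two uniform populations.

**A ring of unequal oscillators can run at one frequency only if its links carry the frequency excess of one arc over to the other. With nearest-neighbour coupling, the threshold is reached when two links saturate. With a longer range, many links share the load and cannot all saturate together. We determine the load that such a ring sustains, and with it the coupling needed for locking. Near each of the two bottlenecks the phases bend over many sites, which lets the ring carry slightly more there than any uniform wave can.**

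## I. INTRODUCTION

Rings of phase oscillators are a basic model for arrays of Josephson junctions, lasers and neurons. Strogatz and Mirollo [1] showed that locking in one dimension is controlled by the partial sums $Z_i$ of the frequency deviations. For the nearest-neighbour ring, El-Nashar and Cerdeira [2] placed the bottlenecks at the maximum $Z_l$ and the minimum $Z_m$ and proposed

$$K_c=\tfrac12(Z_l-Z_m)+\epsilon ,$$

with a term $\epsilon$ fitted to simulations. They named finite-range interactions as their motivation and left other couplings for later work.

The nearest-neighbour case has since been studied in detail. Ochab and Góra [3] reduced the states with all phase differences below $\pi/2$ to one scalar equation. The other stable states were analysed in Refs. [4–6], and Ottino-Löffler and Strogatz [7] compared rings with chains. Exact thresholds are known for trees [8], and chains with correlated frequencies were treated recently [9]. These works recover each phase difference from the current on its own link. That step is unavailable once second neighbours interact. For longer ranges, the twisted states of identical oscillators are well understood [10]. There are also locking criteria for general networks [11], but they are not designed to give the sharp threshold of a long ring.

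Here we determine that threshold for any fixed range. We prove that near a bottleneck every locked state obeys a second-order difference equation, up to a controlled error. Conversely, we build stable locked states from subsolutions of this equation. It is a lattice form of the steady forced Korteweg–de Vries equation of transcritical flow [12], and a related reduction is known for superflow past an obstacle [13]. Its dual involves the second-order Fisher information [14].

Section II states the formula, proves it and evaluates it for large rings. Section III gives the conclusions.

## II. OSCILLATORS IN A RING WITH FINITE-RANGE COUPLING

### A. The model and the critical coupling

Fix weights $a_1,\dots,a_k\ge0$ with $a_1a_k>0$. For $N\ge2k+1$ and $K>0$ consider

$$\dot\theta_i=\omega_i+K\sum_{r=1}^k a_r\big[\sin(\theta_{i+r}-\theta_i)+\sin(\theta_{i-r}-\theta_i)\big],\tag{1}$$

with indices modulo $N$. The frequencies have mean $\omega_0$ and are not all equal. Put

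$$Z_i=i\omega_0-\sum_{j=1}^i\omega_j,\qquad R=\max Z-\min Z=Z_l-Z_m,\qquad \Lambda=\max_i|\omega_i-\omega_0| .$$

Then $\Lambda\le R\le N\Lambda/2$. A state is *locked* if all $\dot\theta_i$ equal $\omega_0$. It is *stable* if its linearization is negative definite apart from the common rotation. The critical coupling $K_c$ is the infimum of the $K$ for which a stable locked state exists.

We regard vectors on the ring as periodic sequences. We write $\nabla y_i=y_{i+1}-y_i$, $\nabla^2y_i=y_{i+1}-2y_i+y_{i-1}$ and $(S_ry)_i=y_i+\dots+y_{i+r-1}$. In terms of $\phi=\nabla\theta$, the currents through the gaps between consecutive sites, and their Jacobian, are

$$\mathcal J(\phi)=\sum_ra_rS_r^{T}\sin(S_r\phi),\qquad H(\phi)=\sum_ra_rS_r^{T}\,\mathrm{diag}(\cos S_r\phi)\,S_r .$$

Equation (1) reads $\dot\theta_i=\omega_i+K(\mathcal J_i-\mathcal J_{i-1})$. Locked states therefore correspond to periodic solutions of

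$$\mathcal J(\phi)=Z/K+s,\qquad \sum_{i=1}^N\phi_i\in2\pi\mathbb Z,\tag{2}$$

where $s$ is a constant. The linearization is $-K\nabla^TH\nabla$, so $H>0$ implies stability.

The uniform twist $\phi_i\equiv q$ carries the current

$$J(q)=\sum_r r\,a_r\sin rq .$$

We call the weights *admissible* if the following conditions hold.

- **(A1)** $J$ has a unique maximum point $q_*$ on the circle, and $0<q_*<\pi/k$.
- **(A2)** If $k\ge2$, then $\lambda(p)=\sum_ra_r\cos(rq_*)(1-\cos rp)>0$ for $0<p\le\pi$.

Condition (A2) says that the twist of largest current is stable at every finite wavelength. Section II B shows that equal weights are admissible for every $k$, and that all weights are admissible when $k\le2$. Define

$$J_*=J(q_*),\qquad b=-\tfrac12J''(q_*),\qquad c=\tfrac1{12}J'''(q_*),\qquad \gamma=\frac{c^2}{4b}.$$

By (A1), $b>0$. Our expression for the critical coupling is

$$\boxed{\,K_v=\sup_{w,w'}\ \frac{\sum_i(w_i-w_i')Z_i}{2J_*+\gamma I(w)+\gamma I(w')},\qquad I(w)=\sum_{i=1}^N\frac{(\nabla^2w_i)^2}{w_i}\,}\tag{3}$$

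where $w,w'$ run over the strictly positive probability vectors on the ring. They take the place of the two border positions $l$ and $m$.

**Theorem 1.** *For admissible weights there is a constant $C$, depending only on the weights, such that for all $N$ and all frequencies:*

*(a) if $K<K_v-C\Lambda$, there is no locked state, stable or not;*

*(b) if $K>K_v+C\Lambda$, there is a stable locked state.*

*In particular, $|K_c-K_v|\le C\Lambda$.*

For $N$ below any fixed bound, part (b) follows from the implicit function theorem. Indeed, the in-phase state of identical oscillators is stable and persists when $\Lambda/K$ is small.

The case $k=1$, $a_1=1$ follows from the scalar equation of Ref. [3]. Here $J_*=1$, $\gamma=0$ and $K_v=R/2$, and Eq. (2) requires $K\ge R/2$. For larger $K$, the constant $s$ can range over an open interval of length $2-R/K$. On this interval $\sum_i\arcsin(Z_i/K+s)$ has derivative at least $N$. The sum thus meets $2\pi\mathbb Z$ once $N(2-R/K)>2\pi$, and the resulting state is stable. The term $\epsilon$ of Ref. [2] therefore satisfies

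$$0\le\epsilon\le\frac{\pi R}{2(N-\pi)}\qquad(N\ge4).\tag{4}$$

From now on $k\ge2$. The letters $C$ and $\kappa$ denote positive constants that may change from line to line. They depend only on the weights and, where a lemma contains a parameter $M$, on $M$.

### B. Admissible weights

Assume (A1). Then $\sum_r r^2a_r\cos rq_*=0$, and $\cos rq_*$ has the sign of $r_0-r$, where $r_0=\pi/(2q_*)\in(1,k)$. Subtracting $\varphi(r_0)$ from $\varphi(r)$ shows that

$$\sum_r r^2a_r\cos(rq_*)\,\varphi(r)>0$$

for every strictly decreasing $\varphi$ on $[1,k]$. The choice $\varphi=-r^2$ gives $c>0$. The choice $\varphi=(1-\cos rp)/r^2$ gives $\lambda(p)>0$ for $0<p\le2\pi/k$.

For $k=2$, (A2) thus follows from (A1). In this case $J=(a_1+4a_2\cos q)\sin q$ is odd, and $|J(q)|<J(\pi-q)$ on $(\pi/2,\pi)$. It is strictly concave on $[0,\pi/2]$, with $J'(0)>0>J'(\pi/2)$. This proves (A1).

Now let all $a_r=1$. Put $n=k+\frac12$ and $u=\cot(x/2)$. Then $J=-D'/2$, where

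$$D(x)=1+2\sum_r\cos rx=\frac{\sin nx}{\sin(x/2)},\qquad D''+uD'+k(k+1)D=0 .$$

It follows that

$$2\sin(x/2)\,J'=nu\cos nx+\big(n^2-\tfrac14-\tfrac12u^2\big)\sin nx .$$

At $x_0=3\pi/(4n)$ we have $x_0/2<\pi/6$. Since $x\cot x$ decreases, $u\ge4\sqrt3\,n/9>3n/4$ there, and so $J'(x_0)<0$. The first positive zero $q_*$ of $J'$ therefore satisfies $q_*<x_0<\pi/k$.

To see that $q_*$ is the global maximum we use Sonin's classical argument. We have $J''+uJ'+UJ=0$, where $U=k(k+1)-1/(2\sin^2(x/2))$ increases on $(0,\pi]$. Also $U(q_*)>0$, because $J(q_*)>0>J''(q_*)$. The function $J^2+J'^2/U$ has derivative $-J'^2(2u/U+U'/U^2)$, so it decreases strictly on $[q_*,\pi]$. This proves (A1).

For $2\pi/k<p\le\pi$ we use $4\lambda(p)=2D(q_*)-D(p+q_*)-D(p-q_*)$. Both $p\pm q_*$ lie in $(q_*,2\pi-q_*)$, so it suffices to show that $D<D(q_*)$ on $(q_*,\pi]$. The function $D$ decreases strictly on $[0,\pi/n]$, is nonpositive on $[\pi/n,2\pi/n]$, and is at most $1/\sin(\pi/n)\le n/2$ on $[2\pi/n,\pi]$. On the other hand, $D(q_*)>D(x_0)\ge\sqrt2/x_0>n/2$. This proves (A2).

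### C. Absence of locking below the threshold

Define

$$Py=by^2-c\nabla^2y,\qquad T(f)=\min_y\max_i\,(f_i+Py_i),$$

where $f$ and $y$ are vectors on the ring. The minimum exists because $\sum_iPy_i=b\sum_iy_i^2$. Write the maximum over $i$ as a maximum over probability vectors, apply the minimax theorem and complete the square. This gives

$$T(f)=\sup_w\,[\langle w,f\rangle-\gamma I(w)] .$$

Strictly positive $w$ suffice, by concavity. Hence the continuous function

$$\Sigma(K)=K\,[T(Z/K)+T(-Z/K)]$$

is nonincreasing. By (3), $\Sigma(K)>2J_*K$ exactly when $K<K_v$. Therefore

$$\Sigma(K_v)=2J_*K_v.\tag{5}$$

The small parameter of the problem is $h=(\Lambda/K)^{1/5}$. We begin with an elementary estimate.

**Lemma 1.** *Let $\ell\ge10$. Suppose that $\sum_{|j|\le3\ell}y_j^2$ and $\sum_{|j|\le3\ell}(-\nabla^2y_j)_+$ are at most $M\ell^{-3}$. Then $|y_j|\le C\ell^{-2}$ and $|\nabla y_j|\le C\ell^{-3}$ for $|j|\le\ell$.*

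*Proof.* Suppose that $\nabla y_j=d>2M\ell^{-3}$. The slope then stays above $d/2$ on the next $\lfloor\ell\rfloor$ sites. This forces $\sum y^2\ge\kappa d^2\ell^3$, so $d\le C\ell^{-3}$. For a negative slope, use the preceding sites. Finally, $|y_j|\le C\ell^{-2}$ at one site of the window, and hence at all of them. ∎

Given a sequence $g$ with $|\nabla g|\le h^5$, put

$$t_i=1+(g_i)_+/h^4 ,$$

so that $|\nabla t|\le h$. The next lemma reduces the current to $P$. It assumes neither stability nor smoothness of $\phi$.

**Lemma 2.** *Let $h\le1$ and $\phi\in\mathbb R^{\mathbb Z}$, and suppose that $g=J_*-\mathcal J(\phi)$ satisfies $|\nabla g|\le h^5$. Let $y_i\in(-\pi,\pi]$ equal $q_*-\phi_i$ modulo $2\pi$. Then at every site*

$$g\ge-Ch^4,\qquad |y|\le Ch^2t^{1/2},\qquad|\nabla y|\le Ch^3t^{3/4},\tag{6}$$

$$|Py-g|\le Ch^5t^{5/4}.\tag{7}$$

*Proof.* We work at the site $0$ and put $\ell=h^{-1}t_0^{-1/4}$. Then $g_0\le\ell^{-4}$ and $|\nabla g|\le\ell^{-5}$. Since $y$ and $g$ are bounded, we may assume that $\ell$ exceeds a large constant.

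*Step 1: $y$ is small.* Let $\chi$ be smooth, with $0\le\chi\le1$, equal to $1$ on $[-8,8]$ and supported in $[-9,9]$. Put $\chi_j=\chi(j/\ell)$ and $\psi_j=\chi_je^{\mathrm i\theta_j}$, where $\nabla\theta=\phi$. By (A1) and $b>0$, we have $J_*-J(p)\ge\kappa|e^{\mathrm ip}-e^{\mathrm iq_*}|^2$. Parseval's identity gives

$$\sum_{r,j}ra_r\chi_j\chi_{j+r}\sin(S_r\phi)_j\le J_*\sum_j\chi_j^2-\kappa\sum_j|\psi_{j+1}-e^{\mathrm iq_*}\psi_j|^2 .$$

Let $u_j=\chi_j\chi_{j+1}$. Expansion about $j+r/2$ gives $(S_ru)_j=r\chi_j\chi_{j+r}+O(\ell^{-2})$. Also $\sum u_j=\sum\chi_j^2+O(\ell^{-1})$. Therefore

$$\kappa\sum_{|j|\le7\ell}y_j^2\le\langle u,g\rangle+C/\ell\le C/\ell .$$

*Step 2: a sharp bound in mean square.* Let $A$ be the operator $H$ at the uniform twist $q_*$, and define $Q$ by $g=Ay+Q$. All $\sin rq_*$ are positive. Step 1 and Taylor's formula thus give

$$\kappa y_j^2\le Q_j\le C\max_{|i-j|<k}y_i^2\qquad(|j|\le6\ell).$$

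Take $w_j=\chi(2j/\ell)^4$. The operator $A$ is an even convolution of finite range, and $A\mathbf 1=J'(q_*)\mathbf 1=0$. Hence $|Aw_j|\le C\ell^{-2}(\sqrt{w_j}+\ell^{-2})$, and $Aw_j=0$ for $|j|>5\ell$. Pair $g=Ay+Q$ with $w$ and apply Young's inequality:

$$\kappa\sum_jw_jy_j^2\le\langle w,g\rangle+C\ell^{-3}.$$

It follows that $\sum_{|j|\le4\ell}y_j^2\le C\ell^{-3}$ and $g_0\ge-C\ell^{-4}$. If $g_0<0$ then $\ell=1/h$, so the first bound in (6) holds.

*Step 3: pointwise bounds.* The symbol of $A$ is

$$\hat A(p)=\frac{\lambda(p)}{1-\cos p}=cp^2+O(p^4),\tag{8}$$

and by (A2) it is positive for $0<|p|\le\pi$. The function $2c(1-\cos p)/\hat A(p)$ is therefore analytic on the circle and equals $1$ at $p=0$. It is the symbol of a convolution $\Gamma$ whose kernel decays exponentially and has sum $1$. We have

$$-c\nabla^2y=\Gamma(g-Q).\tag{9}$$

The sequence $g-Q$ is bounded, and $\sum_{|j|\le7\ell/2}|g_j-Q_j|\le C\ell^{-3}$. Thus $\sum_{|j|\le3\ell}|\nabla^2y_j|\le C\ell^{-3}$, and Lemma 1 gives the rest of (6). With the bounds of Lemma 1, Taylor's formula yields

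$$g_j-Q_j=g_0-by_0^2+O\big((1+|j|)\ell^{-5}\big)\qquad(|j|\le\ell/2).$$

Substitution in (9) gives (7). ∎

The error in (7) grows away from the bottleneck. A cutoff removes this growth and even leaves a margin. Put $\eta=h^{7/4}$.

**Lemma 3.** *Let $g$ and $y$ be $N$-periodic, with $|\nabla g|\le h^5$ and $Py\le g+Mh^5t^{5/4}$. If $h$ is small enough, depending on $M$, there is an $N$-periodic $\bar y$ such that*

$$|\bar y|\le C\eta,\qquad P\bar y\le g+Ch^5-\kappa h^5\min(t,1/h)^2.\tag{10}$$

*Proof.* We first show that (6) holds wherever $t\le1/h$. Take such a site as the origin, and put $\ell=h^{-1}t_0^{-1/4}\ge h^{-3/4}$. Then

$$Py_j\le g_0+C\ell^{-4}(1+|j|/\ell)^{5/4}.$$

Sum over $\mathbb Z$ against $w_j=\operatorname{sech}(j/\ell)$. Since $|\nabla^2w|\le C\ell^{-2}w$, we obtain

$$\tfrac b2\sum_j w_jy_j^2\le(g_0+C\ell^{-4})\sum_j w_j .$$

Also $-c\nabla^2y_j\le Py_j\le C\ell^{-4}$ for $|j|\le3\ell$. These two inequalities and Lemma 1 give (6). In particular, $g\ge h^4(t-C)$ at all sites.

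Let $\bar t_i$ be the average of $t$ over the $\lceil1/h\rceil$ sites starting at $i$. Then $|\bar t-t|\le1$, $|\nabla\bar t|\le h$ and $|\nabla^2\bar t|\le2h^2$. Define

$$\zeta=(1-h\bar t^{\,2})_+^3,\qquad\bar y=\zeta y,\qquad\tau=\min(t,h^{-1/2}).$$

We have $\kappa h\tau^2\le1-\zeta\le Ch\tau^2$, $|\nabla\zeta|\le Ch^2t$ and $|\nabla^2\zeta|\le Ch^3t$. If $t_i>3h^{-1/2}$, then $\zeta$ vanishes at $i$ and at its two neighbours. Hence (6) gives $|\bar y|\le C\eta$ and

$$|\nabla^2\bar y_i-\zeta_i\nabla^2y_i|=|y_i\nabla^2\zeta_i+\nabla\zeta_i\nabla y_i+\nabla\zeta_{i-1}\nabla y_{i-1}|\le Ch^5\tau_i^2 .$$

Since $\zeta^2\le\zeta$, it follows that

$$P\bar y\le\zeta g+Ch^5\tau^2\le g+h^5(C\tau^2-\kappa\tau^2t).$$

The quantity $C\tau^2-\frac\kappa2\tau^2t$ is bounded above, and $\tau^2t\ge\min(t,1/h)^2$. This gives (10). ∎

*Proof of Theorem 1(a).* Suppose that a locked state exists at some $K\le K_v$, and let $h^5=\Lambda/K$.

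If $h$ is small, Lemmas 2 and 3 give $T(Z/K)+s\le J_*+Ch^5$. Applied to $-\phi$, they give $T(-Z/K)-s\le J_*+Ch^5$. Adding these and using (5), we find

$$2J_*K_v\le\Sigma(K)\le2J_*K+C\Lambda .$$

If $h$ is not small, then $K\le C\Lambda$. Since $\mathcal J$ is bounded, Eq. (2) gives $R\le CK$. Thus $K_v\le R/(2J_*)\le C\Lambda$. ∎

### D. A stable state above the threshold

The cosine decreases on $[0,\pi]$. Hence, if $|\phi_j|\le\phi_j'\le\pi/k$ for all $j$,

$$H(\phi)\ge H(\phi')+a_1\,\mathrm{diag}(\cos\phi-\cos\phi').\tag{11}$$

Close to the threshold, $\phi$ may exceed $q_*$ and the longest links have negative cosines. Two further lemmas are needed to prove stability there.

**Lemma 4.** *In the setting of Lemma 2, let $h$ be small enough, depending on $M$, and let $|\phi_j|\le q_*+M\eta$ for all $j$. If $\phi_i\ge q_*-M\eta$, then $t_i\le Ch^{-1/2}$.*

*Proof.* We first show that $(g_i)_+\to0$ uniformly as $h\to0$. Otherwise, translate $i$ to $0$ and take a pointwise limit. This gives a sequence with $|\phi|\le q_*$ and $\phi_0=q_*$ whose current is constant and smaller than $J_*$. By (6), applied to $-\phi$, the current is at least $-J_*$. It thus equals $J(q)$ for some $q\in[-q_*,q_*)$.

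Put $v=\phi-q$ and $\bar H=\int_0^1H(q+\alpha v)\,d\alpha$, so that $\bar Hv=0$. We have $q_*-|q+\alpha v_j|\ge\min(\alpha,1-\alpha)|v_j|$. Together with (11) and $A\ge0$, this gives $\bar H\ge\kappa\,\mathrm{diag}|v|$. Testing with the restriction of $v$ to $[-n,n]$ yields

$$\kappa\sum_{|j|\le n}|v_j|^3\le C\sum_{||j|-n|\le k}v_j^2 .$$

The right side is bounded, so $v\in\ell^3(\mathbb Z)$. The right side then tends to zero, so $v=0$. This contradicts $\phi_0=q_*$.

Consequently $\ell=h^{-1}t_i^{-1/4}$ is large. Fix a small $\delta>0$. We may assume that $t_i\ge4$ and $M\eta\le\delta\ell^{-2}$, since otherwise the claim holds. For $|j-i|\le\delta\ell$ we then have $g_j\ge\ell^{-4}/2$ and, by (6), $|y_j|\le C\delta\ell^{-2}$. If $\delta$ is small enough, (7) gives $c\nabla^2y_j\le-\ell^{-4}/4$ on this window. With $n=\lfloor\delta\ell\rfloor$,

$$-4M\eta\le y_{i+n}+y_{i-n}-2y_i\le-\frac{n^2\ell^{-4}}{4c}.$$

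Thus $\ell^{-2}\le C\eta$, which is the claim. ∎

**Lemma 5.** *Let $\eta\le1$, and let $z$ be a vector on the ring with $|z|\le M\eta$ and $|\nabla z|\le M\eta^{3/2}$. Then*

$$\lambda_{\min}\big(H(q_*-z)\big)\ge\lambda_{\min}(-c\nabla^2+2bz)-C\eta^{3/2}.$$

*Proof.* Write $H(q_*-z)=A+E$, where $\|E\|\le C\eta$. Let $\psi$ be a unit eigenvector for the least eigenvalue. Since $\lambda_{\min}(A)=0$, we have $\|A\psi\|\le C\eta$. By (8) and (A2), it follows that $\|\nabla^2\psi\|\le C\eta$, $\|\nabla\psi\|\le C\eta^{1/2}$ and

$$\langle\psi,A\psi\rangle=c\|\nabla\psi\|^2+O(\eta^2).$$

Moreover, $\cos(rq_*-(S_rz)_j)-\cos rq_*=rz_j\sin rq_*+O(\eta^{3/2})$ and $\|S_r\psi-r\psi\|\le C\eta^{1/2}$. Hence $\langle\psi,E\psi\rangle=2b\sum_jz_j\psi_j^2+O(\eta^{3/2})$. ∎

*Proof of Theorem 1(b).* Let $K\ge K_v+C_1\Lambda$, so that $h^5=\Lambda/K\le1/C_1$. We choose a large constant $B$ first, and then $C_1$. As noted after the theorem, we may assume that $N$ is large.

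*Step 1: barriers.* Put $d^\pm=T(\pm Z/K)\mp Z/K$. The minimizers in the definition of $T$ satisfy $Py\le d^\pm$. Lemma 3 with $M=0$ gives vectors $\bar y^\pm$ with $|\bar y^\pm|\le C_0\eta$, which satisfy (10) for $g=d^\pm$. Consider the box

$$\mathcal D=\{\phi:\ -q_*+\bar y^-\le\phi\le q_*-\bar y^+\},$$

which contains $0$ in its interior. Define $s_\pm=\pm[J_*-T(\pm Z/K)-Bh^5]$. By (5), if $C_1\ge2B/J_*$,

$$s_+-s_-\ge2J_*(1-K_v/K)-2Bh^5\ge J_*(1-K_v/K).\tag{12}$$

We solve $\mathcal J(\phi)=f$ along a path with two legs. On the first, $f=\alpha(Z/K+s_-)$ with $0\le\alpha\le1$. On the second, $f=Z/K+s$ with $s_-\le s\le s_+$. Along the whole path, $|\nabla f|\le h^5$ and

$$J_*\mp f_i\ge d_i^\pm+Bh^5\quad\text{whenever }\pm f_i>0.\tag{13}$$

*Step 2: no solution touches the boundary.* Let $\phi\in\mathcal D$ solve $\mathcal J(\phi)=f$, and put $y^\pm=q_*\mp\phi$. We claim that

$$Py_i^\pm-P\bar y_i^\pm\ge h^5\quad\text{whenever }y_i^\pm\le3C_0\eta.\tag{14}$$

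By symmetry we treat the upper sign. Let $t$ be associated with $g=J_*-f$, and $t'$ with $d^+$. Lemma 4 gives $t_i\le Ch^{-1/2}$. Thus $g_i$ is small, $f_i>0$, and (13) applies. In particular, $t_i'\le t_i\le1/h$ and

$$h^5\big(t_i^{5/4}-t_i'^{\,5/4}\big)\le Ch^{7/8}(g_i-d_i^+).$$

For small $h$, Eqs. (7), (10) and (13) now give

$$Py_i^+-P\bar y_i^+\ge h^5\big(\tfrac12B+\kappa t_i'^{\,2}-Ct_i'^{\,5/4}-C\big).$$

The constants do not depend on $B$, so a large $B$ proves (14).

If $y_i^\pm=\bar y_i^\pm$ at some site, then $\nabla^2(y^\pm-\bar y^\pm)_i\ge0$, which contradicts (14). Hence $v^\pm=y^\pm-\bar y^\pm$ is strictly positive.

*Step 3: every solution in $\mathcal D$ has $H>0$.* At the sites covered by (14),

$$(-c\nabla^2+2by^\pm)v^\pm=Py^\pm-P\bar y^\pm+b(v^\pm)^2\ge\mu v^\pm,\qquad\mu=2\sqrt b\,h^{5/2}.$$

Put $v=\min(v^+,v^-,2C_0\eta)$ and $z=\min(y^+,y^-,3C_0\eta)$. At each site one of two cases occurs.

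- If $v_i=v_i^\pm$, then $z_i=y_i^\pm\le3C_0\eta$ and $\nabla^2v_i\le\nabla^2v_i^\pm$.
- If $v_i=2C_0\eta$, then $\nabla^2v_i\le0$ and $2bz_i\ge2bC_0\eta\ge\mu$.

In both cases $(-c\nabla^2+2bz)v\ge\mu v$. Pairing with the positive Perron–Frobenius eigenvector gives $\lambda_{\min}(-c\nabla^2+2bz)\ge\mu$.

If $z_i\ne z_{i+1}$, Lemma 4 applies to $\phi$ or to $-\phi$ at one of these two sites. Equation (6) then gives $|\nabla z_i|\le|\nabla\phi_i|\le Ch^{21/8}=C\eta^{3/2}$. Also $|\phi|\le q_*-z\le\pi/k$. By (11) and Lemma 5, for small $h$,

$$\lambda_{\min}(H(\phi))\ge2\sqrt b\,h^{5/2}-Ch^{21/8}\ge\sqrt b\,h^{5/2}.$$

*Step 4: closing the ring.* By Steps 2 and 3 and the implicit function theorem, the solution $\phi=0$ at $f=0$ continues along the entire path. On the second leg,

$$\frac{d}{ds}\sum_i\phi_i=\langle\mathbf 1,H^{-1}\mathbf 1\rangle\ge\frac{N^2}{\langle\mathbf 1,H\mathbf 1\rangle}\ge\frac{N}{J'(0)} .$$

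By (12) and $K_v\le N\Lambda/(4J_*)$, the sum increases by at least

$$\frac{J_*}{J'(0)}\Big(\frac1N+\frac1{4J_*C_1}\Big)^{-1}.$$

This exceeds $2\pi$ when $N$ and $C_1$ are large. Some point of the path therefore satisfies both conditions in (2), and it is a stable locked state. ∎

### E. Large rings

The leading behaviour of $K_c$ follows directly from Theorem 1.

**Corollary.** *For admissible weights and all frequencies,*

$$\frac R{2J_*}-C\Lambda^{4/5}R^{1/5}\le K_c\le\frac R{2J_*}+C\Lambda.\tag{15}$$

*In every locked state with $K\le K_c+\Lambda$, the border phase differences $\phi_l$ and $\phi_m$ lie within $C(\Lambda/K)^{2/5}$ of $q_*$ and $-q_*$ respectively, modulo $2\pi$.*

*Proof.* Clearly $K_v\le R/(2J_*)$. For the lower bound, wrap $\operatorname{sech}(j/\ell)$ around the ring, normalize it, and centre it at $l$ for $w$ and at $m$ for $w'$. For $\ell\ge1$ this gives $K_v\ge(R-C\ell\Lambda)/(2J_*+C\ell^{-4})$. Now take $\ell=(R/\Lambda)^{1/5}$.

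For the last assertion we may assume $h\le1$. The numbers $J_*-\mathcal J_l$ and $J_*+\mathcal J_m$ have sum $2J_*-R/K\le Ch^5$, and each is at least $-Ch^4$. Both are therefore $O(h^4)$, and (6) applies. ∎

The angle $q_*$ thus plays the role that $\pi/2$ plays in Ref. [2]. To describe the next term, define for a continuous $F\ge0$

$$\xi(F)=\inf\Big\{\int_{\mathbb R}\Big(FW+\frac{W''^2}{W}\Big)dx:\ W\in C^2,\ W>0,\ \int W=1\Big\}.\tag{16}$$

By a two-sided Bessel process we mean a function on $\mathbb R$ whose two halves are independent three-dimensional Bessel processes started at $0$.

**Theorem 2.** *Let $k\ge2$, and let the weights be admissible.*

*(a) Let the $\omega_i$ be independent and identically distributed, with variance $\sigma^2>0$ and $\mathbb E|\omega_1|^{18}<\infty$. Define $X_N$ by*

$$2J_*K_c=R-\sigma\Big(\frac{\gamma R}{2J_*\sigma}\Big)^{1/9}X_N.\tag{17}$$

*Then $(R/(\sigma\sqrt N),X_N)$ converges in law to $(V,\ \xi(F^+)+\xi(F^-))$. Here $V$ is the range of a standard Brownian bridge, $F^\pm$ are two-sided Bessel processes, and the three are independent. Almost surely $0<\xi(F^\pm)<\infty$, so the correction in (17) has exact order $N^{1/18}$.*

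*(b) Let $N$ be even, with $\omega_i=1$ for $i\le N/2$ and $\omega_i=-1$ otherwise. Then $0<\xi(|x|)<\infty$ and*

$$2J_*K_c=\frac N2-\big[2\xi(|x|)+o(1)\big]\Big(\frac{\gamma N}{4J_*}\Big)^{1/5}.$$

*In particular, the exponent $1/5$ in (15) is optimal.*

The proof uses the continuum limit of (3).

**Lemma 6.** *Let $\ell=\ell_N\to\infty$ and $L_N=N/\ell\to\infty$. Let $F_N\ge0$ be continuous and $L_N$-periodic, with $F_N\to F$ locally uniformly and*

$$|x|^{1/3}/M-M\le F_N(x)\le M(1+|x|)\qquad(|x|\le L_N/2).\tag{18}$$

*Then for any grids $x_j=x_0+j/\ell$, where $x_0$ may depend on $N$,*

$$\xi_N:=\inf_w\Big[\sum_jw_jF_N(x_j)+\ell^4I(w)\Big]\longrightarrow\xi(F)<\infty.$$

*If $F$ vanishes only at $0$, then $\xi(F)>0$.*

*Proof.* For a probability measure $\nu$ put

$$\mathcal I(\nu)=\sup_{v\in C_c^\infty}\int(v''-v^2/4)\,d\nu .$$

For a positive $C^2$ density $W$ this equals $\int W''^2/W$. Let $\mathcal W$ be the class of smooth, positive, exponentially decaying densities for which $W'/W$, $W''/W$ and $W'''/W$ are bounded. We first show that $\int F\,d\nu+\mathcal I(\nu)$ has the same infimum over all $\nu$ as over $\mathcal W$. That infimum is then $\xi(F)$, and it is finite.

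Take $\nu$ with a finite value. Let $W$ be its convolution with $(\pi\delta)^{-1}\operatorname{sech}(x/\delta)$. The three ratios are then bounded, and $\mathcal I(W)\le\mathcal I(\nu)$ by convexity. Integration by parts gives $\int W'^4/W^3=\frac32\int W'^2W''/W^2$. Two applications of the Cauchy–Schwarz inequality give

$$\int W'^2/W\le\tfrac32\,\mathcal I(\nu)^{1/2},$$

a bound of the type found in Ref. [14]. Hence $U=W\operatorname{sech}(x/L)$ satisfies $\int U''^2/U\le\mathcal I(\nu)+O(1/L)$, uniformly in $\delta$. As $\delta\to0$ and then $L\to\infty$, we have $\int U\to1$ and $\int FU\to\int F\,d\nu$. Since $U/\int U\in\mathcal W$, the infima agree.

For the upper bound, take $W\in\mathcal W$ and the weights $W(x_j)/\ell$ on $\mathbb Z$. The corresponding Riemann sums converge to the integrals in (16). Wrapping the weights around the ring does not increase $I$, by the Cauchy–Schwarz inequality. After normalization we obtain $\limsup\xi_N\le\xi(F)$.

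For the lower bound, take near-minimizers $w$ and form $\nu_N=\sum_jw_j\delta_{x_j}$, with $x_j\in[-L_N/2,L_N/2)$. These measures are tight by (18). For $v\in C_c^\infty$, summation by parts gives

$$\ell^4I(w)\ge\sum_j\big[\ell^2v(x_j)\nabla^2w_j-\tfrac14w_jv(x_j)^2\big]=\int(v''-v^2/4)\,d\nu_N+o(1).$$

Along any subsequence with $\nu_N\to\nu$, we thus have $\liminf\xi_N\ge\int F\,d\nu+\mathcal I(\nu)\ge\xi(F)$.

Finally, $\xi(F)\ge\inf_x(F+v''-v^2/4)$ for every test function $v$. If $F$ vanishes only at $0$, this is positive for a small multiple of any $v$ with $v''(0)>0$. ∎

*Proof of Theorem 2.* For (b), take $\ell=(\gamma K_v)^{1/5}$ and let $F_N$ be the periodic extension of $|x|$. Equation (5) becomes $2J_*K_v=N/2-2\ell\xi_N$. Theorem 1 and (15) give $K_v\sim N/(4J_*)$ and $K_c=K_v+O(1)$. Lemma 6 completes the proof.

For (a), the moment assumption gives $\Lambda=o(N^{1/18})$ almost surely. By the Komlós–Major–Tusnády theorem [15], the centred partial sums can be coupled to $\sigma$ times a Brownian motion with error $o(N^{1/18})$. Both $R$ and $K_v$ are Lipschitz functions of $Z$ in the maximum norm, uniformly in $N$. By Theorem 1, it therefore suffices to prove the assertion for $K_v$ when

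$$Z_j=\sigma\sqrt N\,\beta(j/N),$$

where $\beta$ is a standard Brownian bridge, extended periodically.

Let $u_\pm$ be the maximum and minimum points of $\beta$, and let $V=\beta(u_+)-\beta(u_-)$. Lévy's modulus of continuity and (15) give $R=\sigma\sqrt NV+O(\sqrt{\log N})$ and $K_v\sim R/(2J_*)$. Put

$$F_\varepsilon^\pm(x)=\varepsilon^{-1/2}\,|\beta(u_\pm+\varepsilon x)-\beta(u_\pm)|,\qquad\ell=(\gamma K_v/\sigma)^{2/9},\qquad\varepsilon_N=\ell/N .$$

Equation (5) becomes the exact identity

$$2J_*K_v=\sigma\sqrt N\,V-\sigma\sqrt\ell\,(\xi_N^++\xi_N^-),\tag{19}$$

where $\xi_N^\pm$ is the infimum of Lemma 6 for $F_{\varepsilon_N}^\pm$ and $x_j=(j-Nu_\pm)/\ell$.

To find the joint limit of $F^\pm_{\varepsilon_N}$ we use four classical facts.

1. The path $\beta(u_-+\cdot)-\beta(u_-)$ on $[0,1]$ is a standard Brownian excursion [16].
2. Run two independent three-dimensional Bessel processes from $0$ until they hit $1$. Join them back to back, and bring the duration to $1$ by Brownian scaling. The law of the standard excursion is absolutely continuous with respect to the law of this path [17].
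3. If such a process $Y$ first hits $1$ at time $T_1$, then $1-Y(T_1-\cdot)$ has the same law as $Y$ on $[0,T_1]$ [18].
4. Almost surely, the unstopped process satisfies $x^{1/3}/M-M\le Y(x)\le M(1+x)$ for some finite $M$ and all $x\ge0$ [18].

Work first under the reference law in fact 2, with $\varepsilon=\delta V^2$ and deterministic $\delta\to0$. Follow each of the four halves of $F_\varepsilon^\pm$ up to the opposite extremum. It equals $\delta^{-1/2}Y(\delta x)$, where $Y$ is one of the two stopped processes or one of their reversals. By scaling, each half is a Bessel process stopped at the level $\delta^{-1/2}$.

By fact 4, the least $M$ for which (18) holds is tight. This includes the points beyond the opposite extremum. Such a point is reached from the other side at distance at least $|x|$, and its value is at most the value at that extremum.

Now cut the two processes where they first hit $1/2$. The four pieces are independent, by the strong Markov property. On a bounded $x$-interval, with probability tending to one, each half depends only on its own piece. Blumenthal's zero–one law makes the rescaled half asymptotically independent of that piece. Products of functions of the four pieces span a dense subspace of $L^1$. Hence

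$$\mathbb E\big[G\,\Phi(F_\varepsilon^+,F_\varepsilon^-)\big]\to\mathbb E[G]\ \mathbb E\big[\Phi(F^+,F^-)\big]$$

for every integrable $G$ and every bounded $\Phi$ that is continuous for locally uniform convergence. Take for $G$ the density in fact 2 times a bounded function of $V$. This shows that, under the bridge law, $(V,F_\varepsilon^+,F_\varepsilon^-)$ converges to the independent triple $(V,F^+,F^-)$. Absolute continuity also preserves the tightness of $M$.

Finally, take $\delta=N^{-8/9}$. The ratio $\varepsilon_N/(\delta V^2)$ converges almost surely to a positive continuous function of $V$. A Brownian rescaling of $F^\pm$ by a function of $V$ does not change the law of the triple. The same convergence therefore holds for $\varepsilon_N$. Lemma 6 and Skorokhod's representation give

$$(V,\xi_N^+,\xi_N^-)\Rightarrow(V,\xi(F^+),\xi(F^-)),$$

and (19) proves (a). ∎

For comparison with earlier criteria, take $a_1=a_2=1$. Then $\cos q_*=(\sqrt{129}-1)/16$ and $J_*=(1+4\cos q_*)\sin q_*\approx2.736$. Saturating every link across two cuts, which is the direct extension of the argument in Refs. [1,2], would predict $K_c\approx R/6$. The correct leading term is $R/(2J_*)\approx R/5.47$.

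The second term also changes in kind. For Gaussian frequencies and $k=1$, Eq. (4) shows that it is nonnegative and $O(N^{-1/2})$. For every admissible coupling with $k\ge2$, it is negative and grows like $N^{1/18}$.

## III. CONCLUSION

Equation (3) gives the critical coupling of a finite-range ring from the natural frequencies alone, with an error bound $C\Lambda$ whose constant does not depend on $N$. It applies to equal coupling of $k$ neighbours for every $k$, to all positive couplings of first and second neighbours, and to any other admissible weights. The leading term is the range of the partial sums divided by twice the largest current of a uniform twist. The next term comes from spreading the two borders, over a length of order $N^{1/9}$ for random frequencies and $N^{1/5}$ for two populations.

The results concern the existence and linear stability of locked states. They do not say which initial phases reach these states. The constant $C$ has not been optimized, and $N^{1/18}$ grows so slowly that the limit in Theorem 2(a) should not be expected to be accurate for rings of moderate size. Ranges that grow with $N$, and weights that violate (A1) or (A2), are not treated here.
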